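\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rR}{\mathrel{\mathcal{R}}}
\newcommand{\rS}{\mathrel{\mathcal{S}}}
\newcommand{\rD}{\mathrel{\mathcal{R}^{*}}}
\newcommand{\rDD}{\mathrel{\mathcal{R}^{**}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\op}{\mathrm{op}}
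\newcommand{\up}{{\uparrow}}

\title[Self-duality of transfer systems via minimal elements]
{Self-duality of the lattice of transfer systems \\ via minimal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchere, Ormsby, Osorno, Qin, and Waugh used weak factorization systems to
show that the transfer systems on a finite self-dual lattice, such as the
subgroup lattice of a finite Abelian group, form a self-dual lattice. We give a
short direct proof, in which the dual of a transfer system is read off from its
minimal elements on principal up-sets. The correspondence with weak
factorization systems becomes a corollary. We also determine the infinite
lattices for which the same formula defines a duality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A commutative multiplication on an equivariant spectrum may come with some norm
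maps and lack others. The possibilities are governed by the $N_\infty$ operads
of A.~Blumberg and M.~Hill \cite{BH}. For a finite group $G$, the results of
\cite{BH,BP,GW,Rub1,Rub2,BBR} classify these operads up to homotopy by
\emph{$G$-transfer systems}, which are the partial orders on the subgroup
lattice $\Sub(G)$ that refine inclusion and are stable under conjugation and
restriction. They form a finite lattice $\Tr(G)$. When $G$ is Abelian, the
definition involves only the lattice $\Sub(G)$, and it makes sense with any
lattice $\cP$ in its place.

S.~Balchin, D.~Bearup, C.~Pech, and C.~Roitzheim \cite{BBPR} found that $\Tr(G)$
is self-dual for $G$ cyclic of squarefree order. E.~Franchere, K.~Ormsby,
A.~Osorno, W.~Qin, and R.~Waugh \cite[Theorem 4.21]{FOOQW} then showed that
every duality $\nabla$ of a finite lattice $\cP$ induces a duality
\[
\begin{aligned}
  \phi\colon \Tr(\cP)&\longrightarrow \Tr(\cP)\\
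  \cR&\longmapsto (({}^\boxslash\cR)^\op)^\nabla,
\end{aligned}
\]
which is an involution if $\nabla$ is. Here ${}^\boxslash\cR$ is the left
lifting class of $\cR$. Their proof identifies transfer systems with weak
factorization systems. It builds factorizations by iterated pullback, and it
imports from \cite[\S14.1]{MP} both the closure properties of lifting classes
and the recognition criterion supplied by the retract argument. The later
treatments known to us take the same road: those of Y.~Luo and B.~Rognerud
\cite[\S3.1]{LR} and of Balchin and B.~Spitz \cite[\S2]{BS} rely on this
identification, and A.~Fargo, C.~Hazel, and D.~Platt \cite[\S6]{FHP} extend it
to finite posets.

In this paper, we prove the theorem straight from the definition of a transfer
system. Since $\cR$ is a partial order in its own right, we may ask for its
minimal elements on any subset of $\cP$. Declare that
\[
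  b\rD a \iff b \text{ is $\cR$-minimal in } \{x\in\cP\mid x\ge a\}.
\]
Theorem~\ref{thm:double} says that $\cR^*$ is a transfer system on $\cP^\op$ and
that $\cR^{**}=\cR$. Its proof needs one computation with meets, together with
the fact that every element of a finite poset lies above a minimal one.
Relabeling by $\nabla$ gives the self-duality (Theorem~\ref{thm:main}). No
category theory and no outside results are used.

The relation $\cR^*$ is not new. Up to reversing edges, it is the complement of
the ``downward extension'' with which \cite[Proposition 4.15]{FOOQW} computes
${}^\boxslash\cR$. Our contribution is to read that description as a statement
about minimal elements, and to observe that it then proves the theorem unaided.
Remark~\ref{rem:compare} compares the two arguments.

\subsection*{Organization}
Sections~\ref{sec:posets} and~\ref{sec:transfer} fix definitions. The whole
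proof occupies Subsections~\ref{sec:dual} and~\ref{sec:self-dual}.
Subsection~\ref{sec:wfs} deduces the correspondence with weak factorization
systems, and Subsection~\ref{sec:finite-posets} recovers the duality of
\cite{FHP} for finite posets. Finally, Section~\ref{sec:infinite} shows that
$\phi$ is a duality for an arbitrary self-dual lattice exactly when no interval
contains an infinite chain.

\subsection*{Notation}
\begin{itemize}
  \item $\cP$, $\cP^\op$ --- a poset (usually a lattice) and its opposite. The
  symbols $\le$, $\wedge$, $\vee$ always refer to $\cP$.
  \item $\up a$ --- the up-set $\{x\in\cP\mid x\ge a\}$.
  \item $\cR$ --- a relation, identified with its set of edges
  $\{x\to y\mid x\rR y\}$.
  \item $\cR^\op$ --- the same edges, reversed.
  \item $\cR^f$ --- the edges $x^f\to y^f$ with $x\rR y$, for a bijection $f$.
  \item $a\le x\rR y$ --- shorthand for ``$a\le x$ and $x\rR y$''.
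\end{itemize}

\section{Preliminaries on posets}\label{sec:posets}

A \emph{lattice} is a poset in which any two elements $x,y$ have a meet
$x\wedge y$ and a join $x\vee y$. Passing to the opposite lattice exchanges
these operations. If $\cR$ is any partial order on $\cP$ and $U\subseteq\cP$,
then $b\in U$ is \emph{$\cR$-minimal in $U$} if the only $x\in U$ with $x\rR b$
is $b$ itself.

\begin{defn}
A \emph{duality} of a poset $\cP$ is an isomorphism
$\nabla\colon\cP^\op\to\cP$, written $x\mapsto x^\nabla$. A poset that has one
is \emph{self-dual}.
\end{defn}

The same function is also an isomorphism $\cP\to\cP^\op$. It need not be an
involution.

\begin{ex}\label{ex:abelian}
For a finite Abelian group $G$, choose an isomorphism from $G$ to its character
group. Sending each subgroup to its annihilator then defines a duality of
$\Sub(G)$; see \cite[Theorem 8.1.4]{Sch}.
\end{ex}

The \emph{edges} of $\cP$ are the pairs $a\to b$ with $a\le b$. We recall the
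lifting property for such edges, since it appears in the formula for $\phi$.

\begin{defn}\label{defn:lift}
An edge $a\to b$ \emph{lifts against} an edge $x\to y$ if
\[
  a\le x \ \text{ and }\ b\le y \quad\Longrightarrow\quad b\le x.
\]
For a set of edges $\cM$, we write ${}^\boxslash\cM$ for the edges that lift
against every member of $\cM$, and $\cM^\boxslash$ for the edges against which
every member of $\cM$ lifts.
\end{defn}

\section{Transfer systems}\label{sec:transfer}

\begin{defn}\label{defn:transfer}
A \emph{transfer system} on a lattice $\cP$ is a reflexive and transitive
relation $\cR$ satisfying
\begin{itemize}
  \item (refinement) if $x\rR y$, then $x\le y$;
  \item (restriction) if $x\rR y$ and $z\le y$, then $(x\wedge z)\rR z$.
\end{itemize}
We write $\Tr(\cP)$ for the set of transfer systems, ordered by inclusion.
\end{defn}

Refinement forces antisymmetry, so a transfer system is a partial order. The
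poset $\Tr(\cP)$ is a lattice, as it is closed under intersections and has
greatest element $\le$. For $G$ Abelian, $\Tr(G)=\Tr(\Sub(G))$.

For a relation $\cS$ on the opposite lattice $\cP^\op$, the two conditions read
as follows:
\begin{itemize}
  \item (refinement) if $b\rS a$, then $a\le b$;
  \item (restriction) if $b\rS a$ and $a\le c$, then $(b\vee c)\rS c$.
\end{itemize}

\section{An order-theoretic approach to duality}\label{sec:main}

In this section we pass from transfer systems on $\cP$ to transfer systems on
$\cP^\op$, and show that doing so twice returns us to where we began.

\subsection{The dual of a transfer system}\label{sec:dual}

\begin{defn}\label{defn:dual}
Let $\cR$ be a transfer system on a lattice $\cP$. Its \emph{dual} is the
relation $\cR^*$ for which $b\rD a$ means that $b$ is $\cR$-minimal in $\up a$.
That is, $b\rD a$ when $a\le b$ and
\[
  a\le x\rR b \quad\Longrightarrow\quad x=b.
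\]
\end{defn}

\begin{lemma}\label{lem:key}
If $b\rD a$, $\,a\le x\rR y$, and $b\le y$, then $b\le x$.
\end{lemma}

\begin{proof}
Restriction gives $a\le (x\wedge b)\rR b$, so $x\wedge b=b$ by minimality.
\end{proof}

\begin{thm}\label{thm:double}
Let $\cR$ be a transfer system on a finite lattice $\cP$. Then $\cR^*$ is a
transfer system on $\cP^\op$, and its dual $\cR^{**}$ is $\cR$.
\end{thm}

\begin{proof}
Refinement and reflexivity are clear. For transitivity, let $c\rD b\rD a$ and
$a\le x\rR c$. The lemma gives $b\le x$, and so $x=c$ because $c\rD b$. Thus
$c\rD a$. For restriction, let $b\rD a$ and $a\le c\le x\rR(b\vee c)$. The lemma
again gives $b\le x$, and so $x=b\vee c$. Thus $(b\vee c)\rD c$.

Reading Definition~\ref{defn:dual} in $\cP^\op$, we see that $x\rDD y$ when
$x\le y$ and
\[
  y\ge z\rD x \quad\Longrightarrow\quad z=x.
\]
If $x\rR y$ and $y\ge z\rD x$, then the lemma with $(a,b)=(x,z)$ gives $z\le x$,
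so $z=x$. Thus $\cR\subseteq\cR^{**}$.

Conversely, let $x\rDD y$. In the finite poset $(\up x,\cR)$, the element $y$
lies above a minimal element $z$. This says that $z\rR y$ and $z\rD x$. Hence
$z=x$, and $x\rR y$.
\end{proof}

\subsection{Self-duality}\label{sec:self-dual}

We now obtain \cite[Theorem 4.21]{FOOQW}.

\begin{thm}\label{thm:main}
Let $\cP$ be a finite lattice with a duality $\nabla$. Then
\[
  \phi(\cR)=(\cR^*)^\nabla=(({}^\boxslash\cR)^\op)^\nabla
\]
defines a duality of $\Tr(\cP)$. If $\nabla$ is an involution, then $\phi$ is an
involution.
\end{thm}

\begin{proof}
Lemma~\ref{lem:key} says that $b\rD a$ implies $a\to b\in{}^\boxslash\cR$, and
the converse is the case $y=b$ of Definition~\ref{defn:lift}. Therefore
$\cR^*=({}^\boxslash\cR)^\op$, and the two formulas agree.

Enlarging $\cR$ can only remove minimal elements, so $(-)^*$ reverses
inclusions. By Theorem~\ref{thm:double} for $\cP$ and $\cP^\op$, the maps
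$(-)^*\colon\Tr(\cP)\rightleftarrows\Tr(\cP^\op)$ are mutually inverse. Composing
with the isomorphism $(-)^\nabla\colon\Tr(\cP^\op)\to\Tr(\cP)$ shows that $\phi$
is a duality. Finally, Definition~\ref{defn:dual} commutes with lattice
isomorphisms, so
\[
  \phi(\phi(\cR))=((\cR^{**})^\nabla)^\nabla=(\cR^\nabla)^\nabla,
\]
which is $\cR$ if $\nabla$ is an involution.
\end{proof}

Together with Example~\ref{ex:abelian}, this has the following consequence.

\begin{cor}
For every finite Abelian group $G$, the lattice $\Tr(G)$ is self-dual.
\hfill\qedsymbol
\end{cor}

\begin{ex}
To compute $\cR^*$, draw the nontrivial edges of $\cR$ inside each $\up a$ and
list the vertices that no edge enters. Take $\cP=\{0<p,q<1\}$ with $p$ and $q$
incomparable, and let $0\to p$ be the only nontrivial edge of $\cR$. The lists
for $\up 0$, $\up p$, and $\up q$ are $\{0,q,1\}$, $\{p,1\}$, and $\{q,1\}$. The
nontrivial edges of $\cR^*$ are therefore $q\to0$, $1\to0$, $1\to p$, and
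$1\to q$. If $\nabla$ swaps $0$ with $1$ and $p$ with $q$, then $\phi(\cR)$
contains every edge except $q\to 1$.
\end{ex}

\begin{rem}\label{rem:compare}
The meet computation in Lemma~\ref{lem:key} appears in the proof of
\cite[Proposition 4.15]{FOOQW}. There it only serves to make $\phi$ explicit,
and the proof of self-duality does not use it. Here it supplies transitivity,
restriction, and the inclusion $\cR\subseteq\cR^{**}$. The last paragraph of the
proof of Theorem~\ref{thm:double} replaces both the iterative construction of
\cite[Proposition 4.11]{FOOQW} and the retract argument. Its element $z$ is the
middle term of their factorization of $x\to y$, but with
Definition~\ref{defn:dual} there is nothing to construct or verify about it. For
edges starting at the bottom or ending at the top of $\cP$, this middle term is
described as a minimum in \cite[\S3]{BCH}, building on \cite{BHK}.
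\end{rem}

\subsection{Weak factorization systems}\label{sec:wfs}

Although we have not needed weak factorization systems, their classification
\cite[Theorem 4.13]{FOOQW} follows from what we have proved.

\begin{defn}
A \emph{weak factorization system} on $\cP$ is a pair $(\cL,\cR)$ of sets of
edges such that $\cL={}^\boxslash\cR$, $\cR=\cL^\boxslash$, and every edge
$x\to y$ splits as $x\to z$ in $\cL$ followed by $z\to y$ in $\cR$. We order
these pairs by inclusion of $\cR$.
\end{defn}

\begin{cor}\label{cor:wfs}
For a finite lattice $\cP$, the map $\cR\mapsto({}^\boxslash\cR,\cR)$ is an
isomorphism from $\Tr(\cP)$ to the poset of weak factorization systems on $\cP$.
\end{cor}

\begin{proof}
Let $\cR\in\Tr(\cP)$. We saw that $\cR^*=({}^\boxslash\cR)^\op$. Passing to
$\cP^\op$ exchanges the roles of the two edges in Definition~\ref{defn:lift}, so
the same identity for $\cR^*$ gives
$({}^\boxslash\cR)^\boxslash=\cR^{**}=\cR$. An edge $x\to y$ splits at any
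$\cR$-minimal $z\in\up x$ with $z\rR y$. Hence $({}^\boxslash\cR,\cR)$ is a weak
factorization system.

It remains to see that any set of the form $\cR=\cL^\boxslash$ is a transfer
system. Refinement and reflexivity are clear. Let $a\to b$ be in $\cL$. If
$a\le x\rR y\rR w$ and $b\le w$, then lifting twice gives first $b\le y$ and
then $b\le x$. This proves transitivity. If $x\rR y$, $a\le x\wedge z$, and
$b\le z\le y$, then lifting gives $b\le x$, whence $b\le x\wedge z$. This proves
restriction.
\end{proof}

\subsection{Finite posets}\label{sec:finite-posets}

On a finite poset that is not a lattice, we follow \cite[\S2]{FHP} and take
restriction to mean that if $x\rR y$ and $z\le y$, then $w\rR z$ for every
maximal common lower bound $w$ of $x$ and $z$. Definition~\ref{defn:dual} still
makes sense, and we recover the duality of \cite[\S6]{FHP}.

\begin{prop}
For every finite poset $\cP$, the map $\cR\mapsto\cR^*$ is an isomorphism
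$\Tr(\cP)^\op\cong\Tr(\cP^\op)$.
\end{prop}

\begin{proof}
Meets and joins occur only twice in Subsection~\ref{sec:dual}. In
Lemma~\ref{lem:key}, replace $x\wedge b$ by a maximal common lower bound $w\ge a$
of $x$ and $b$. Then $a\le w\rR b$, so $b=w\le x$. In the proof of restriction
for $\cR^*$, replace $b\vee c$ by any minimal common upper bound $d$ of $b$ and
$c$. If $c\le x\rR d$, then the lemma makes $x$ a common upper bound of $b$ and
$c$, so $x=d$. The rest of the proof of Theorem~\ref{thm:double} is unchanged,
and $(-)^*$ still reverses inclusions.
\end{proof}

\section{Infinite lattices}\label{sec:infinite}

The statement of \cite[Theorem 4.21]{FOOQW} leaves finiteness implicit, though
it is announced at the start of that section and used in the proof. We conclude
by finding exactly how much of this hypothesis is needed.

Finiteness entered our argument only in the last paragraph of the proof of
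Theorem~\ref{thm:double}. For every lattice, then, $\cR^*=({}^\boxslash\cR)^\op$
is a transfer system on $\cP^\op$ and $\cR\subseteq\cR^{**}$. Applying $(-)^*$ to
this inclusion gives $\cR^{***}\subseteq\cR^*$, while the same inclusion for
$\cR^*$ gives the reverse. Thus $\cR^{***}=\cR^*$.

\begin{prop}\label{prop:dcc}
The following are equivalent for a lattice $\cP$.
\begin{enumerate}
  \item No infinite sequence $y_0>y_1>\cdots$ in $\cP$ has a lower bound.
  \item Every $\cR\in\Tr(\cP)$ satisfies $\cR^{**}=\cR$.
  \item The map $\cR\mapsto\cR^*$ is injective on $\Tr(\cP)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1) and let $x\le y$. The nonempty set $\{z\mid x\le z\rR y\}$ is bounded
below, so it has a $\le$-minimal element $z$. By transitivity, $z$ is
$\cR$-minimal in $\up x$. This is all that the proof of Theorem~\ref{thm:double}
requires, so (2) holds. Clearly (2) implies (3), and (3) implies (2) because
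$(\cR^{**})^*=\cR^*$.

Now suppose that $y_0>y_1>\cdots$ has a lower bound $x$, and put
$F=\bigcup_n\up y_n$. This set is closed upward and under binary meets, and
$x\notin F$. Define
\[
  u\rR v \iff u\le v \text{ and } (v\in F\Rightarrow u\in F).
\]
This relation is reflexive and transitive. It satisfies restriction, for if
$u\rR v$ and $z\le v$ with $z\in F$, then $v$, $u$, and $u\wedge z$ lie in $F$.
No $z>x$ is $\cR$-minimal in $\up x$: if $z\notin F$ then $x\rR z$, and if
$z\in F$ then $y_n\rR z$ for some $y_n<z$. Hence $z\rD x$ only for $z=x$, and so
$x\rDD y_0$. But $x\rR y_0$ is false, so (2) fails.
\end{proof}

\begin{cor}
Let $\cP$ be any lattice with a duality $\nabla$. Then $\phi$ is a duality of
$\Tr(\cP)$ if and only if no interval of $\cP$ contains an infinite chain. In
that case, $\phi$ is an involution whenever $\nabla$ is.
\end{cor}

\begin{proof}
If no interval contains an infinite chain, then $\cP$ and $\cP^\op$ both satisfy
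the conditions of Proposition~\ref{prop:dcc}, and the proof of
Theorem~\ref{thm:main} applies as written. Otherwise, some interval contains an
infinite strictly monotone sequence. After applying $\nabla$ if necessary, we
may assume that the sequence decreases. Then $(-)^*$ is not injective, and
neither is $\phi$.
\end{proof}

For instance, $\phi$ is a duality for $\mathbb{Z}^n$ with $x^\nabla=-x$, but not
for the real interval $[0,1]$ with $x^\nabla=1-x$.

\begin{thebibliography}{FOOQW}

\bibitem[BBPR]{BBPR}
S.~Balchin, D.~Bearup, C.~Pech, and C.~Roitzheim, \emph{Equivariant homotopy
commutativity for $G=C_{pqr}$}, arXiv:2001.05815.

\bibitem[BBR]{BBR}
S.~Balchin, D.~Barnes, and C.~Roitzheim, \emph{$N_\infty$-operads and
associahedra}, arXiv:1905.03797.

\bibitem[BCH+]{BCH}
J.~Bose, T.~Chih, H.~Housden, L.~Jones~II, C.~Lewis, K.~Ormsby, and M.~Rose,
\emph{Combinatorics of factorization systems on lattices}, arXiv:2503.22883.

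\bibitem[BH]{BH}
A.~J. Blumberg and M.~A. Hill, \emph{Operadic multiplications in equivariant
spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem[BHK+]{BHK}
L.~Bao, C.~Hazel, T.~Karkos, A.~Kessler, A.~Nicolas, K.~Ormsby, J.~Park,
C.~Schleff, and S.~Tilton, \emph{Transfer systems for rank two elementary
Abelian groups: characteristic functions and matchstick games},
arXiv:2310.13835.

\bibitem[BP]{BP}
P.~Bonventre and L.~A. Pereira, \emph{Genuine equivariant operads}, Adv. Math.
\textbf{381} (2021), 107502.

\bibitem[BS]{BS}
S.~Balchin and B.~Spitz, \emph{Formal concept analysis and homotopical
combinatorics}, arXiv:2507.14068.

\bibitem[FHP]{FHP}
A.~Fargo, C.~Hazel, and D.~Platt, \emph{Transfer systems on trees and opposite
posets}, arXiv:2609.32009.

\bibitem[FOOQW]{FOOQW}
E.~E. Franchere, K.~Ormsby, A.~M. Osorno, W.~Qin, and R.~Waugh,
\emph{Self-duality of the lattice of transfer systems via weak factorization
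systems}, arXiv:2102.04415.

\bibitem[GW]{GW}
J.~J. Guti\'errez and D.~White, \emph{Encoding equivariant commutativity via
operads}, Algebr. Geom. Topol. \textbf{18} (2018), no.~5, 2919--2962.

\bibitem[LR]{LR}
Y.~Luo and B.~Rognerud, \emph{On the lattice of the weak factorization systems
on a finite lattice}, arXiv:2410.06182.

\bibitem[MP]{MP}
J.~P. May and K.~Ponto, \emph{More concise algebraic topology}, Chicago Lectures
in Mathematics, University of Chicago Press, 2012.

\bibitem[Rub1]{Rub1}
J.~Rubin, \emph{Combinatorial $N_\infty$ operads}, arXiv:1705.03585.

\bibitem[Rub2]{Rub2}
J.~Rubin, \emph{Detecting Steiner and linear isometries operads}, Glasgow Math.
J. (2020), 1--36.

\bibitem[Sch]{Sch}
R.~Schmidt, \emph{Subgroup lattices of groups}, De Gruyter Expositions in
Mathematics, vol.~14, Walter de Gruyter, 1994.

\end{thebibliography}

\end{document}
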